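\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\osum}{{\oplus}}

\begin{document}

\title[Sharp duality for repulsive multi-marginal transport]{Duality for repulsive multi-marginal optimal transport under sharp assumptions on the marginals}
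\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kantorovich duality for multi-marginal optimal transport with Borel costs that are bounded above away from the diagonal, provided that the atoms of the marginals at any one point have total mass less than one. The marginals may differ, and no lower bound or moment condition is imposed: a dual maximizer exists whenever the optimal cost is finite. For a class of interactions containing the Coulomb, Riesz and logarithmic ones, we determine exactly which marginals admit a dual maximizer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the transport problem
\begin{equation}\label{eq:primal}
V(c)=\inf_{\gamma\in\Gamma(\brho)}\int_{X^N}c(x_1,\dots,x_N)\d\gamma ,
\end{equation}
where $N\ge2$, $X$ is a Polish space with metric $d$, and $\Gamma(\brho)$ is the set of probability measures on $X^N$ with marginals $\brho=(\rho_1,\dots,\rho_N)$. The cost may be infinite when two points coincide, and it may be unbounded below. The model case is
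\begin{equation}\label{eq:pair}
c(x_1,\dots,x_N)=\sum_{1\le i<j\le N}f(d(x_i,x_j)),
\end{equation}
with $f$ decreasing and $f(0+)=+\infty$, for instance $f(t)=t^{-s}$ or $f(t)=-\log t$. We ask when $V(c)$ equals the value of the dual problem
\begin{equation}\label{eq:dual}
\sup\Big\{\sum_{i=1}^N\int_Xu_i\d\rho_i\;\Big|\;u_i\in L^1(\rho_i),\ \sum_{i=1}^Nu_i(x_i)\le c(x_1,\dots,x_N)\Big\},
\end{equation}
and when this supremum is attained.

With equal marginals and the Coulomb cost, \eqref{eq:primal} is the strong-interaction limit of Density Functional Theory \cite{Sei,BDG,CFK}. A maximizer of \eqref{eq:dual} then describes an external field that holds the electrons in equilibrium at the prescribed density. The logarithm plays the same role for charges in the plane.

\subsection{Earlier work}

Kellerer \cite{Kel} proved duality with attainment for Borel costs that are controlled by sums of integrable functions of one variable. This excludes a singularity on the diagonal. For Borel costs taking the value $+\infty$, duality can fail already when $N=2$; see \cite{BLS}.

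For equal marginals $\rho_i=\rho$, the Coulomb cost was treated by De Pascale \cite{DeP}. Buttazzo, Champion and De Pascale \cite{BCD} treated positive repulsive costs under the condition
\begin{equation}\tag{A}
\lim_{r\to0}\sup_{x\in X}\rho(B(x,r))<\frac1{N(N-1)^2}.
\end{equation}
Gerolin, Kausamo and Rajala \cite[Theorem 4.1]{GKR} allowed a continuous decreasing $f$ to be unbounded below. They assumed (A) and, for some $o\in X$ and $r_0>0$,
\begin{equation}\tag{B}
\int_{X\setminus B(o,r_0)}f(2d(x,o))\d\rho(x)>-\infty .
\end{equation}

For nonnegative $f$, Bindini \cite{Bin} and Colombo, Di Marino and Stra \cite{CDS} showed that the cost is finite if all atoms of $\rho$ have mass less than $1/N$, and that this constant is sharp. The paper \cite{CDS} also obtains Kantorovich potentials and off-diagonal estimates up to this threshold. It is, together with \cite{GKR}, the closest earlier work. Recent developments for equal marginals and positive interactions can be found in \cite{DP,DNP}.

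\subsection{An example: an atom of critical mass}\label{sec:example}

Take $N=2$, $X=\R^3$, $f(t)=1/t$ and $\rho_1=\rho_2=\frac12\delta_0+\frac12\omega$, where $\omega$ is uniform on the unit ball. Only one plan avoids the diagonal. It pairs the origin with the points of the ball, and its cost is $3/2$. A symmetric potential realizing this value must satisfy
\[
u(x)=\frac1{|x|}-u(0)\qquad\text{for $\omega$-a.e. }x.
\]
Then $u(x)+u(y)\le1/|x-y|$ fails for $x$ near the origin and $y$ near the unit sphere, so no such potential exists. If $\omega$ is instead uniform on the shell $\{1\le|x|\le2\}$, the same formula with $u(0)=1$ does give a potential. Thus neither the finiteness of the cost nor the size of the atoms decides the question.

\subsection{Kantorovich duality: the new results}

Our main result, Theorem \ref{thm:main}, assumes of the marginals only that
\[
\sum_{i=1}^N\rho_i(\{x\})<1\qquad\text{for every }x\in X.
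\]
The cost is any Borel function that is bounded above away from the diagonal, by a constant or by a sum of integrable functions. We prove that there is no duality gap, and that \eqref{eq:dual} is attained whenever $V(c)$ is finite.

Compared with \cite{GKR}, this replaces (A) by the sharp threshold and removes (B). Compared with both \cite{GKR} and \cite{CDS}, it allows different marginals and requires neither the form \eqref{eq:pair}, nor semicontinuity, nor any lower bound on the cost. The strict inequality cannot be relaxed (Example \ref{ex:gap}).

Our second result, Theorem \ref{thm:iff}, is a necessary and sufficient condition. For equal marginals and a cost \eqref{eq:pair} with $f$ continuous and either convex or bounded below, it says that a potential realizing $V(c)$ exists \emph{if and only if}
\begin{equation}\label{eq:criterion}
\sup_{x\in X}\rho(B(x,r))\le\frac1N\ \text{ for some }r>0,
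\qquad\text{and}\qquad
\int_Xf(1+d(x,o))\d\rho(x)>-\infty .
\end{equation}
The theorem also covers different marginals. The first condition in \eqref{eq:criterion} already appears in \cite[Theorem 4.1]{CDS}, where it yields a plan supported away from the diagonal. For equal marginals and $f\ge0$, the sufficiency of \eqref{eq:criterion} is close to the results of that paper. To our knowledge the necessity is new even for the Coulomb cost, as is the sufficiency in the remaining cases.

Finally, for continuous costs we construct potentials even when $V(c)=-\infty$, and we show that $c$-cyclically monotone plans are optimal (Theorem \ref{thm:cm}).

As in \cite{BCD,CDS,GKR}, we reduce the problem to one in which the singularity is truncated. We justify the truncation by an exact penalization argument: the expensive part of a plan is mixed with a fraction of the rest and coupled anew away from the diagonal. This uses no structure of the cost.

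\subsection{Organization of the paper}

Section \ref{sec:prelim} lists the assumptions and the known results that we use. Section \ref{sec:MK} constructs plans that avoid the diagonal and proves that truncation does not change $V(c)$. The two duality theorems are in Section \ref{sec:duality}. Section \ref{sec:potentials} concerns the regularity of potentials, and Section \ref{sec:cm} the application to cyclical monotonicity.

\section{Preliminaries}\label{sec:prelim}

\subsection{General assumptions}

Throughout, $d$ is a metric inducing the Polish topology of $X$. It need not be complete. Balls are open and $o\in X$ is a fixed point. For $\bmu\in\cP(X)^N$ we write $\bar\mu=\mu_1+\dots+\mu_N$, and for functions $u_1,\dots,u_N$ we write $\osum u(x)=\sum_iu_i(x_i)$. We set
\[
D_\alpha=\{x\in X^N\mid d(x_i,x_j)<\alpha\text{ for some }i\ne j\},\qquad\Delta=\bigcap_{\alpha>0}D_\alpha .
\]

The conditions on the marginals that we use are the following.
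\begin{enumerate}
\item[(A1)] $\bar\rho(\{x\})<1$ for every $x\in X$.
\item[(A2)] $\bar\rho(\{x\})\le1$ for every $x\in X$, and every point of $\cA=\{a\in X\mid\bar\rho(\{a\})=1\}$ is isolated in $\spt\bar\rho$.
\item[(A3)] If $J\subset\{1,\dots,N\}$ and $1\le|J|\le N-1$, the support of $\sum_{j\in J}\rho_j$ has more than $|J|$ points.
\end{enumerate}
Condition (A1) implies both (A2) and (A3). We call the points of $\cA$ \emph{critical atoms}; there are at most $N$ of them.

A \emph{cost} is a Borel function $c\colon X^N\to\R\cup\{+\infty\}$. We consider two upper bounds, of which the second implies the first.
\begin{enumerate}
\item[(C1)] For every $\alpha>0$ there are Borel functions $h_i\colon X\to\R$, $h_i\in L^1(\rho_i)$, such that $c\le\osum h$ outside $D_\alpha$.
\item[(C2)] For every $\alpha>0$, $c$ is bounded above outside $D_\alpha$.
\end{enumerate}
For costs of the form \eqref{eq:pair} we use the following conditions.
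\begin{enumerate}
\item[(F1)] $f$ is finite, continuous and non-increasing on $(0,\infty)$.
\item[(F2)] $f(0)=\lim_{t\to0+}f(t)=+\infty$.
\item[(F3)] There is $K\ge0$ such that $f(s)+f(t)\le f(s+t)+K$ for all $s,t\ge1$.
\end{enumerate}
Conditions (F1) and (F2) are those of \cite{GKR}, and (F1) implies (C2). Given (F1), condition (F3) holds if $f$ is bounded below. It also holds if $f$ is convex, because then
\[
f(s)+f(t)\le f(1)+f(s+t-1)\le f(s+t)+2f(1)-f(2).
\]

We put $C(\gamma)=\int c\d\gamma\in[-\infty,\infty)$ if $c^+\in L^1(\gamma)$, and $C(\gamma)=+\infty$ otherwise. Thus $V(c)=\inf_{\Gamma(\brho)}C$. Let $\cF(c)$ be the set of tuples $u=(u_1,\dots,u_N)$ of Borel functions $u_i\colon X\to[-\infty,\infty)$ such that $u_i\in L^1(\rho_i)$ and $\osum u\le c$ everywhere. Let $D(u)=\sum_i\int u_i\d\rho_i$. Integrating the constraint gives
\begin{equation}\label{eq:weak}
D(u)\le C(\gamma)\qquad\text{for all }u\in\cF(c),\ \gamma\in\Gamma(\brho),
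\end{equation}
with equality exactly when $\osum u=c$ holds $\gamma$-a.e. A \emph{Kantorovich potential} is a tuple $u\in\cF(c)$ with $D(u)=V(c)$. We use the convention $\sup\emptyset=-\infty$.

In \cite{GKR} the dual constraint is imposed almost everywhere. For continuous costs this makes no difference.

\begin{lemma}\label{lem:ae}
Let $c$ be upper semicontinuous, and let $u_i\in L^1(\rho_i)$ satisfy $\osum u\le c$ almost everywhere for $\rho_1\otimes\dots\otimes\rho_N$. Then $u$ has a representative in $\cF(c)$.
\end{lemma}

\begin{proof}
By Lusin's theorem, $\rho_i$ is concentrated on a countable union of compact sets $K_{i,n}$, on each of which $u_i$ is finite and continuous. Replace $K_{i,n}$ by the support of $\rho_i|_{K_{i,n}}$, and set $u_i=-\infty$ outside $\bigcup_nK_{i,n}$. In each product $\prod_iK_{i,n_i}$, the set $\{\osum u>c\}$ is relatively open and is null for a measure of full support. Hence it is empty.
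\end{proof}

\begin{lemma}\label{lem:min}
If $c$ is lower semicontinuous and $\cF(c)\neq\emptyset$, the infimum in \eqref{eq:primal} is attained.
\end{lemma}

\begin{proof}
For $u\in\cF(c)$ we have
\[
c\le\max\{c,-n\}\le c+\sum_i\big(u_i^-(x_i)-n/N\big)^+ .
\]
The integral of the last sum does not depend on $\gamma\in\Gamma(\brho)$ and tends to $0$ as $n\to\infty$. So $C$ is a uniform limit of the weakly lower semicontinuous functionals $\gamma\mapsto\int\max\{c,-n\}\d\gamma$. It is therefore lower semicontinuous on the weakly compact set $\Gamma(\brho)$.
\end{proof}

\subsection{Duality for bounded costs and compactness}

Besides Birkhoff's theorem on doubly stochastic matrices, Hall's marriage theorem and finite linear programming, we use three known results.

\begin{theorem}[Kellerer {\cite[Theorem 2.14]{Kel}}]\label{thm:kel}
If $c$ is a bounded Borel function, then $V(c)=\sup_{\cF(c)}D$.
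\end{theorem}

\begin{theorem}[Koml\'os \cite{Kom}]\label{thm:kom}
A bounded sequence in $L^1$ of a probability measure has a subsequence such that its Ces\`aro means, and those of every further subsequence, converge almost everywhere to one integrable function.
\end{theorem}

The third is the compactness of $\Gamma$-convergence in separable metric spaces, written with the signs reversed.

\begin{theorem}[{\cite[Chapter 1]{Bra}}]\label{thm:gamma}
Let $L\in\R$ and $v_n\colon X\to[-\infty,L]$. There is an upper semicontinuous $v\colon X\to[-\infty,L]$ such that, along a subsequence, $\limsup_nv_n(x_n)\le v(x)$ whenever $x_n\to x$, and every $x$ is the limit of a sequence $(x_n)$ with $v_n(x_n)\to v(x)$.
\end{theorem}

\section{The Monge--Kantorovich problem}\label{sec:MK}

\subsection{Plans that avoid the diagonal}

For equal marginals, plans supported away from the diagonal were constructed in \cite{Bin,CDS}. We need such plans for different marginals, and uniformly under small perturbations. The first step of the proof is a metric analogue of Bindini's slicing along a generic direction.

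\begin{lemma}\label{lem:sep}
Assume \textup{(A2)}. There exist $\alpha>0$, $\eps\in(0,1)$ and a weakly open neighbourhood $\cV\subset\cP(X)^N$ of $\brho$ with the following property. Let $\bsigma\in\cV$, $\bnu\in\cP(X)^N$ and $\bmu=(1-\eps)\bsigma+\eps\bnu$. Suppose that $\spt\mu_i\subset\spt\rho_i$ for all $i$, and that $\bar\mu(\{a\})\le1$ for all $a\in\cA$. Then there is $\pi\in\Gamma(\bmu)$ with $\pi(D_\alpha)=0$.
\end{lemma}

\begin{proof}
The set $Y=\spt\bar\rho\setminus\cA$ is closed, and all atoms of $\lambda=\bar\rho|_Y$ have mass less than $1$.

\emph{Step 1: a Lipschitz function that creates no large atoms.} Let $(z_n)_{n\ge1}$ be dense in $X$. For $t\in[0,1]^\N$ define the $1$-Lipschitz function
\[
\phi_t\colon X\to[0,1],\qquad\phi_t(x)=\sum_{n\ge1}2^{-n}t_n\min\{1,d(x,z_n)\}.
\]
If $x\ne y$, the coefficient of some $t_n$ in $\phi_t(x)-\phi_t(y)$ is nonzero. Hence $\phi_t(x)\ne\phi_t(y)$ for almost every $t$, with respect to the product of Lebesgue measures. By Fubini's theorem we can fix $\phi=\phi_t$ such that $\{(x,y)\mid x\ne y,\ \phi(x)=\phi(y)\}$ is $\lambda\otimes\lambda$-null. Every fibre $F$ of $\phi$ then satisfies
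\[
\lambda(F)^2=\sum_{x\in F}\lambda(\{x\})^2\le\lambda(F)\max_{x\in X}\lambda(\{x\}).
\]
Thus all atoms of $\phi_\sharp\lambda$ have mass less than $1$.

\emph{Step 2: choice of the constants.} By compactness, all sufficiently short closed intervals have $\phi_\sharp\lambda$-mass less than $1$. We can therefore choose points $s_0<\dots<s_n$ that are not atoms of $\phi_\sharp\lambda$, with $s_0<0$ and $s_n>1$, and a number $\delta\in(0,\frac14)$ such that the closed sets $E_k'=Y\cap\phi^{-1}([s_{k-1},s_k])$ satisfy $\bar\rho(E_k')<1-4\delta$. The sets $E_k=Y\cap\phi^{-1}([s_{k-1},s_k))$ partition $Y$.

Let $J=\{i\mid\rho_i(Y)>0\}$, and choose $q\in(0,1)$ with $\rho_i(\cA)<1-q$ for all $i\in J$. Choose $\alpha>0$ smaller than $\frac12\min_k(s_k-s_{k-1})$ and smaller than the distance from each $a\in\cA$ to $\spt\bar\rho\setminus\{a\}$. Decreasing $\alpha$, we may assume that the closed set
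\[
G=Y\cap\phi^{-1}\Big(\bigcup_k[s_k-\alpha,s_k+\alpha]\Big)
\]
satisfies $\bar\rho(G)<\delta q$. Then the inequalities
\begin{equation}\label{eq:open}
\bar\mu(E_k')<1-4\delta\quad(1\le k\le n),\qquad\bar\mu(G)<\delta q,\qquad\mu_i(\cA)<1-q\quad(i\in J)
\end{equation}
hold for $\bmu=\brho$.

Choose $\eps\in(0,1)$ so small that they still hold for $\brho$ when $N\eps$ is added to each left-hand side. Let $\cV$ be the set of all tuples that satisfy these strengthened inequalities. It is weakly open, because the sets involved are closed. Every $\bmu$ as in the statement satisfies \eqref{eq:open}, and we now fix such a $\bmu$.

\emph{Step 3: opening gaps between the sets $E_k$.} Consider the disjoint subsets of $G$
\[
G^-=Y\cap\phi^{-1}\Big(\bigcup_k[s_k-\alpha,s_k)\Big),\qquad
G^+=Y\cap\phi^{-1}\Big(\bigcup_k[s_k,s_k+\alpha)\Big),
\]
and let $R=Y\setminus(G^+\cup G^-)$. If $i\notin J$, then $\mu_i$ is concentrated on $\cA$, and we set $\mu_i^\pm=\mu_i$. If $i\in J$, put $q_i=\mu_i(Y)>q$ and $m_i^\pm=\mu_i(G^\pm)$, so that $m_i^++m_i^-<\delta q_i$, and set
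\[
\mu_i^\pm=\mu_i|_{\cA}+2\mu_i|_{G^\pm}+\frac{q_i-2m_i^\pm}{q_i-m_i^+-m_i^-}\,\mu_i|_R .
\]
The fraction lies in $[0,1/(1-\delta)]$. The $\mu_i^\pm$ are probability measures with $\mu_i^++\mu_i^-=2\mu_i$ and $\mu_i^\pm(G^\mp)=0$. Moreover,
\[
\sum_i\mu_i^\pm(E_k)\le2\delta+\frac{1-4\delta}{1-\delta}<1,
\qquad
\sum_i\mu_i^\pm(\{a\})\le1\quad(a\in\cA).
\]

\emph{Step 4: the plan.} List the sets $E_k$ and the singletons $\{a\}$, $a\in\cA$, as $Q_1,\dots,Q_M$. The $N\times M$ matrix $p_{il}=\mu_i^+(Q_l)$ has row sums $1$ and column sums at most $1$. Hence $M\ge N$, and adding $M-N$ equal rows makes it doubly stochastic. By Birkhoff's theorem,
\[
p_{il}=\sum_{\tau:\,\tau(i)=l}\theta_\tau,
\]
where $\tau$ runs over a family of injections $\{1,\dots,N\}\to\{1,\dots,M\}$ and the weights $\theta_\tau>0$ have sum $1$. The measure
\[
\pi^+=\sum_\tau\theta_\tau\bigotimes_{i=1}^N\frac{\mu_i^+|_{Q_{\tau(i)}}}{p_{i\tau(i)}}
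\]
has marginals $\mu_i^+$. Under $\pi^+$, the coordinates lie in different sets $Q_l$ and outside $G^-$.

If $x\in E_k\setminus G^-$ and $y\in E_l$ with $l>k$, then $d(x,y)\ge\phi(y)-\phi(x)\ge\alpha$. A critical atom is at distance at least $\alpha$ from every other point of $\spt\bar\rho$. Hence $\pi^+(D_\alpha)=0$.

The same construction gives $\pi^-$ with marginals $\mu_i^-$ and $\pi^-(D_\alpha)=0$, since $\phi(y)-\phi(x)\ge\alpha$ also when $x\in E_k$, $y\in E_l\setminus G^+$ and $l>k$. We take $\pi=\frac12(\pi^++\pi^-)$.
\end{proof}

\begin{remark}\label{rem:equiv}
The following are equivalent: condition (A2); the existence of $\gamma\in\Gamma(\brho)$ and $\alpha>0$ with $\gamma(D_\alpha)=0$; the bound $\sup_x\bar\rho(B(x,r))\le1$ for some $r>0$. The first implies the second by Lemma \ref{lem:sep} with $\bsigma=\bnu=\brho$. The second implies the third with $r=\alpha/2$, because almost surely at most one coordinate lies in a given ball of that radius. The third clearly implies the first.
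\end{remark}

\subsection{Truncation of the singularity}

\begin{proposition}\label{prop:trunc}
Let $c$ be a cost, and let $\alpha,\eps$ be as in Lemma \ref{lem:sep}.
\begin{enumerate}[\upshape(i)]
\item Assume \textup{(A1)}, and that $c\le0$ outside $D_\alpha$. Then $V(c)\le0$. If $V(c)=-\infty$, some plan has cost $-\infty$. Otherwise
\[
V(c)=V(\min\{c,L\})\qquad\text{for }L=|V(c)|(1-\eps)/\eps .
\]
\item Assume \textup{(A2)}, and that $c\ge0$, $c=+\infty$ on $\Delta$, and $c\le B$ outside $D_\alpha$ for a constant $B\ge0$. Then
\[
V(c)=V(\min\{c,L\})\qquad\text{for }L=(N+1)B/\eps .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Both parts use the same competitor. Let $\gamma\in\Gamma(\brho)$, let $S\subset X^N$ be Borel, and put
\[
m=\gamma(S),\qquad\theta=\frac{\eps}{\eps+m(1-\eps)}\in[\eps,1].
\]
If $m=0$, let $\gamma'=\gamma$. Otherwise let $\bnu$ be the marginals of $\gamma|_S/m$, and suppose that $\bar\nu(\{a\})\le1$ for all $a\in\cA$. Lemma \ref{lem:sep} gives a plan $\pi$ with marginals $(1-\eps)\brho+\eps\bnu$ and $\pi(D_\alpha)=0$. We set
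\begin{equation}\label{eq:competitor}
\gamma'=\theta\,\gamma|_{X^N\setminus S}+\frac{\theta m}{\eps}\,\pi .
\end{equation}
Its $i$-th marginal is
\[
\theta(\rho_i-m\nu_i)+\frac{\theta m(1-\eps)}{\eps}\rho_i+\theta m\nu_i=\rho_i,
\]
so $\gamma'\in\Gamma(\brho)$. The inequality $V(\min\{c,L\})\le V(c)$ is trivial, so we only prove the opposite one.

(i) Remark \ref{rem:equiv} and its proof give $V(c)\le0$. Since $\cA=\emptyset$, we may take $S=\{c>L\}$ for any $L\ge0$. Then $c\le L$ holds $\gamma'$-a.e., and
\begin{equation}\label{eq:gain}
V(c)\le C(\gamma')\le\theta\int_{\{c\le L\}}c\d\gamma=\theta\Big(\int\min\{c,L\}\d\gamma-Lm\Big).
\end{equation}
If $V(c)$ is finite and $L=|V(c)|(1-\eps)/\eps$, this gives
\[
\int\min\{c,L\}\d\gamma\ge Lm+\frac{V(c)}\theta=Lm+V(c)+\frac{m(1-\eps)}{\eps}V(c)=V(c).
\]
If $V(c)=-\infty$, choose plans $\gamma_n$ with $C(\gamma_n)\le-2^n$ and apply \eqref{eq:gain} with $L=0$. The plans $\gamma_n'$ are concentrated on $\{c\le0\}$ and satisfy $C(\gamma_n')\le-\eps2^n$. Hence $\sum_{n\ge1}2^{-n}\gamma_n'$ has cost $-\infty$.

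(ii) Let $S_0=\{c>L\}$, which contains $\Delta$, and let
\[
e(x)=|\cA|-\sum_i\mathbf 1_{\cA}(x_i).
\]
Then $\int e\d\gamma=0$ and $e\ge-N$. Outside $\Delta$, $e(x)$ is the number of critical atoms missing from $x$. Take $S=S_0\cup\{e\ge1\}$. Integrating $e$ gives $\gamma(S\setminus S_0)\le N\gamma(S_0)$, so that $m\le(N+1)\gamma(S_0)$.

Every configuration outside $S$ contains each $a\in\cA$ exactly once. If $m>0$, it follows that $1=\bar\rho(\{a\})=1-m+m\bar\nu(\{a\})$, that is, $\bar\nu(\{a\})=1$. So $\gamma'$ is defined. Since $c\ge0$ and $\theta\le1$,
\[
V(c)\le C(\gamma')\le\int_{X^N\setminus S_0}c\d\gamma+\frac{(N+1)B}{\eps}\gamma(S_0)=\int\min\{c,L\}\d\gamma .\qedhere
\]
\end{proof}

\section{Duality theory}\label{sec:duality}

\subsection{Borel costs without a lower bound}

\begin{theorem}\label{thm:main}
Let $\brho$ satisfy \textup{(A1)}, and let $c\colon X^N\to\R\cup\{+\infty\}$ be a Borel function satisfying \textup{(C1)}. Then
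\[
\inf_{\gamma\in\Gamma(\brho)}C(\gamma)=\sup_{u\in\cF(c)}D(u)<+\infty .
\]
Moreover:
\begin{enumerate}[\upshape(i)]
\item If the common value is not $-\infty$, the supremum is attained. Under \textup{(C2)} it is attained by functions that are bounded above. If the marginals are equal and $c$ is symmetric, one can take $u_1=\dots=u_N$.
\item If $c$ is lower semicontinuous, the infimum is attained.
\end{enumerate}
\end{theorem}

We first record the case of costs that are bounded above. It belongs to Kellerer's theory \cite{Kel}. We derive it from Theorem \ref{thm:kel} by a Koml\'os-type argument, a device also used in \cite{BS}.

\begin{lemma}\label{lem:above}
Let $c$ be a cost that is bounded above, with $V(c)>-\infty$. Then $c$ has a Kantorovich potential whose components are bounded above.
\end{lemma}

\begin{proof}
Let $c\le L$ with $L\ge0$, and let $c_n=\max\{c,-n\}$. Since $V(c_n)\ge V(c)$, Theorem \ref{thm:kel} gives $u^n\in\cF(c_n)$ with $D(u^n)\ge V(c)-1/n$. We have $\sum_i\sup u_i^n\le L$. After adding constants with sum zero, we may assume that $u_i^n\le L/N$ for all $i$. The nonnegative functions $L/N-u_i^n$ then have $L^1(\rho_i)$-norm at most $L-V(c)+1$.

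By Theorem \ref{thm:kom}, along a subsequence the Ces\`aro means of $(u_i^n)_n$ converge $\rho_i$-a.e. to an integrable function, for every $i$. Define $u_i\le L/N$ everywhere as the lower limit of these means. Since $c_n\to c$ pointwise, $\osum u\le c$. Fatou's lemma gives $D(u)\ge V(c)$, and equality follows from \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\alpha$ be as in Lemma \ref{lem:sep}, and let $h$ be given by (C1) for this $\alpha$. Under (C2) we take the $h_i$ constant. The cost $c'=c-\osum h$ is nonpositive outside $D_\alpha$. For every plan, its integral differs from that of $c$ by the constant $D(h)$. By Proposition \ref{prop:trunc}(i), $V(c)<+\infty$.

If $V(c)=-\infty$, the same proposition shows that the infimum is attained, and $\cF(c)=\emptyset$ by \eqref{eq:weak}.

If $V(c)$ is finite, then $V(c')=V(\min\{c',L\})$ for some $L$. Lemma \ref{lem:above} gives a tuple $v\in\cF(\min\{c',L\})\subset\cF(c')$, bounded above, with $D(v)=V(c')$. Hence $u=v+h$ is a Kantorovich potential for $c$. In the symmetric case, we average $u$ over the cyclic permutations of its components. Finally, (ii) follows from Lemma \ref{lem:min}.
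\end{proof}

\begin{remark}
Theorem \ref{thm:main} and Lemma \ref{lem:ae} contain \cite[Theorem 4.1]{GKR}. Indeed, (A) implies (A1), and (B) implies $V(c)>-\infty$ because
\[
f(d(x,y))\ge-f^-(2d(x,o))-f^-(2d(y,o)).
\]
Condition (B) is strictly stronger than finiteness. Let $X=\R$, $f(t)=1/t-e^t$, and let $\rho$ have density $2e^{-2x}$ on $(0,\infty)$. Then (B) fails for every $o$. But $f(|x-y|)\ge-e^x-e^y$ on the support, so $V(c)$ is finite and a potential exists.
\end{remark}

\begin{example}\label{ex:gap}
In Theorem \ref{thm:main}, (A1) cannot be weakened to (A2). Let $N=2$, $X=\R$, $f(t)=1/t-e^t$ and $\rho_1=\rho_2=\frac12\delta_0+\frac12\omega$, where the probability $\omega$ has density proportional to $e^{-2|x|}$ on $\{|x|\ge1\}$. The only plan that does not charge $(0,0)$ is $\frac12(\delta_0\otimes\omega+\omega\otimes\delta_0)$, and its cost is finite. Hence $V(c)$ is finite. On the other hand, any $u\in\cF(c)$ would satisfy $u_1(x)+u_2(-x)\le1-e^{2|x|}$ for $|x|\ge1$, which contradicts integrability with respect to $\omega$. So the dual value is $-\infty$.
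\end{example}

\subsection{A necessary and sufficient condition}

\begin{theorem}\label{thm:iff}
Let $c$ be given by \eqref{eq:pair}, where $f$ satisfies \textup{(F1)}, \textup{(F2)} and \textup{(F3)}. Assume that the marginals are equal, or that they satisfy \textup{(A3)}. Then the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item There exists a Kantorovich potential.
\item Condition \textup{(A2)} holds and $\int_Xf(1+d(x,o))\d\bar\rho(x)>-\infty$.
\end{enumerate}
\end{theorem}

By Remark \ref{rem:equiv}, for equal marginals (ii) is the condition \eqref{eq:criterion}. The role of (A3) is to exclude a group of $k<N$ particles that is confined to $k$ sites and acts on the others as a fixed external field.

We begin with two estimates on $f$. Adding a constant to $f$ and changing $K$, we may assume $f(1)\le0$. Put
\[
g(x)=f(1+d(x,o))\le0 .
\]
For $0\le\beta\le1$ we have $\max\{d(x,y),\beta\}\le(1+d(x,o))+(1+d(y,o))$. So (F1) and (F3) give
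\begin{equation}\label{eq:lower}
f(\max\{d(x,y),\beta\})\ge g(x)+g(y)-K .
\end{equation}
Next let $t=\max\{d(x,y),1\}$. Since $1+d(x,o)\le t+(1+d(y,o))$, the same conditions give $g(x)\ge f(t)+g(y)-K$. Consequently, for $0<r\le1$,
\begin{equation}\label{eq:upper}
f(d(x,y))\le g(x)-g(y)+K+f(r)-f(1)\qquad\text{if }d(x,y)\ge r .
\end{equation}

The next lemma bounds admissible functions by testing the constraint against fixed points, as in the proof of \cite[Theorem 4.1]{GKR}. We write
\[
c_\beta(x)=\sum_{i<j}f(\max\{d(x_i,x_j),\beta\}),
\]
so that $c_\beta\le c$, with equality outside $D_\beta$.

\begin{lemma}\label{lem:bound}
Assume \textup{(F1)--(F3)} and \textup{(A3)}. Let $u_i\colon X\to[-\infty,\infty)$ be finite $\rho_i$-a.e., with $\osum u\le c$. Then there are $M\in\R$ and $\beta\in(0,1]$ such that
\[
u_i\le(N-1)g+M\ \text{ on }X\text{ for all }i,\qquad\text{and}\qquad\osum u<c_\beta\ \text{ on }D_\beta .
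\]
\end{lemma}

\begin{proof}
By (A3) we can choose finite sets $F_j\subset\{u_j>-\infty\}$ such that $|\bigcup_{j\in J}F_j|>|J|$ whenever $1\le|J|\le N-1$. Let $r\in(0,1]$ be such that distinct points of $F=\bigcup_jF_j$ are at distance at least $2r$.

Fix $i$ and $x\in X$. The ball $B(x,r)$ contains at most one point of $F$. Hence the sets $F_j\setminus B(x,r)$, $j\ne i$, satisfy Hall's condition and have distinct representatives $y_j$. The constraint gives
\[
u_i(x)\le\sum_{j\ne i}f(d(x,y_j))+\binom{N-1}2f(2r)-\sum_{j\ne i}u_j(y_j).
\]
Since the sets $F_j$ are finite, \eqref{eq:upper} yields $u_i(x)\le(N-1)g(x)+M$ with $M$ independent of $x$ and $i$.

By (F2), we can choose $\beta\in(0,1]$ with $f(\beta)>NM+\binom N2K$. If $x\in D_\beta$, one term of $c_\beta(x)$ equals $f(\beta)$. We estimate the other terms by \eqref{eq:lower} and use $g\le0\le K$ to get
\[
c_\beta(x)\ge f(\beta)+(N-1)\sum_ig(x_i)-\binom N2K>NM+(N-1)\sum_ig(x_i)\ge\osum u(x).\qedhere
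\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Suppose first that the marginals are equal and (A3) fails. Then their support has fewer than $N$ points, so every plan is concentrated on $\Delta$ and $\bar\rho$ has an atom of mass greater than $1$. Both (i) and (ii) fail. We may thus assume (A3).

(i)$\Rightarrow$(ii). Let $u$ be a Kantorovich potential. By Lemma \ref{lem:bound}, $u_i-M\le(N-1)g\le0$, so $g\in L^1(\rho_i)$ for every $i$. By Lemma \ref{lem:min} there is an optimal plan $\gamma$, and $\osum u=c$ holds $\gamma$-a.e. Since $\osum u<c$ on $D_\beta$, we get $\gamma(D_\beta)=0$. Remark \ref{rem:equiv} gives (A2).

(ii)$\Rightarrow$(i). Put $w(x,y)=f(d(x,y))-g(x)-g(y)+K$, which is nonnegative by \eqref{eq:lower}, and
\[
\tilde c(x)=\sum_{i<j}w(x_i,x_j)=c(x)-(N-1)\sum_i\Big(g(x_i)-\frac K2\Big).
\]
Since $g\in L^1(\bar\rho)$, it suffices to find a Kantorovich potential for $\tilde c$. This cost is nonnegative and equals $+\infty$ on $\Delta$. It need not satisfy (C2), so we change the metric.

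Let $\eta(x)=1/(1+d(x,o))$ and
\[
d'(x,y)=\min\{d(x,y),\ \eta(x)+\eta(y)\}.
\]
Because $\eta$ is positive and $1$-Lipschitz, $d'$ is a metric. It induces the same topology as $d$, since $d'(x,y)=d(x,y)$ whenever $d'(x,y)<\eta(x)$. In particular, (A2) is unaffected.

Let $0<r\le1$ and $d'(x,y)\ge r$. Then $d(x,y)\ge r$, and one of the two points, say $y$, has $\eta(y)\ge r/2$. Thus $g(y)\ge f(2/r)$, and \eqref{eq:upper} gives
\[
w(x,y)\le2K+f(r)-f(1)-2f(2/r).
\]
So $\tilde c$ satisfies (C2) with respect to $d'$. Proposition \ref{prop:trunc}(ii), applied in $(X,d')$, gives $V(\tilde c)=V(\min\{\tilde c,L\})$ for some $L$. By Lemma \ref{lem:above}, $\min\{\tilde c,L\}$ has a Kantorovich potential, and this is also one for $\tilde c$.
\end{proof}

\begin{example}
Theorem \ref{thm:iff} is false for every $f$ that satisfies (F1) and (F2) but not (F3). Choose $s_n,t_n\ge1$ with $f(s_n)+f(t_n)-f(s_n+t_n)\to+\infty$. Take $N=2$, $X=\R$ and
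\[
\rho_1=\rho_2=\frac12\delta_0+\frac14\sum_np_n(\delta_{s_n}+\delta_{-t_n}),
\]
where the weights $p_n>0$ have sum $1$ and decay so fast that (ii) and (B) hold. The only plan of finite cost pairs $0$ with the other atoms. A potential would therefore satisfy
\[
u_1(s_n)+u_2(0)=f(s_n),\qquad u_1(0)+u_2(-t_n)=f(t_n).
\]
The constraint at $(s_n,-t_n)$ then gives $f(s_n)+f(t_n)-f(s_n+t_n)\le u_1(0)+u_2(0)$ for all $n$, which is impossible.
\end{example}

\section{Properties of the Kantorovich potentials}\label{sec:potentials}

Under the assumptions below, the conclusion of \cite[Theorem 5.2]{GKR} holds for every potential, and so does the separation of optimal plans from the diagonal. We do not assume integrability, so that the statement also applies in Section \ref{sec:cm}.

\begin{proposition}\label{prop:lip}
Let $c$ be given by \eqref{eq:pair}, and assume \textup{(F1)--(F3)} and \textup{(A3)}. Let $u_i\colon X\to[-\infty,\infty)$ be Borel functions such that $\osum u\le c$, with equality $\gamma$-a.e. for some $\gamma\in\Gamma(\brho)$. Then $\spt\gamma\cap D_\beta=\emptyset$ for some $\beta>0$. If $f$ is $\Lambda$-Lipschitz on $[\beta,\infty)$, there are $(N-1)\Lambda$-Lipschitz functions $v_i\colon X\to\R$ with $\osum v\le c$ and $v_i=u_i$ $\rho_i$-a.e.
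\end{proposition}

\begin{proof}
Since $\osum u=c>-\infty$ holds $\gamma$-a.e., each $u_i$ is finite $\rho_i$-a.e. Take $\beta$ from Lemma \ref{lem:bound}. The open set $D_\beta$ is $\gamma$-null, which proves the first claim. Also, $\osum u\le c_\beta$ everywhere.

We now take the usual successive $c_\beta$-transforms. For $i=1,\dots,N$ define
\[
v_i(x_i)=\inf\Big\{c_\beta(x)-\sum_{j<i}v_j(x_j)-\sum_{j>i}u_j(x_j)\Big\},
\]
where the infimum is over all $(x_j)_{j\ne i}$ such that $u_j(x_j)>-\infty$ for $j>i$. By induction, $v_i\ge u_i$, and the tuple $(v_1,\dots,v_i,u_{i+1},\dots,u_N)$ satisfies the constraint for $c_\beta$.

The function $v_i$ is the infimum of a nonempty family of $(N-1)\Lambda$-Lipschitz functions, and it is finite at some point. Hence it is finite everywhere and $(N-1)\Lambda$-Lipschitz. Finally, $\osum u\le\osum v\le c=\osum u$ holds $\gamma$-a.e., which forces $v_i=u_i$ $\rho_i$-a.e.
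\end{proof}

\section{Cyclical monotonicity for singular costs}\label{sec:cm}

\begin{definition}
A plan is \emph{$c$-cyclically monotone} if it is concentrated on a Borel set $Z$ with the following property. For all $x^1,\dots,x^m\in Z$, not necessarily distinct, and all permutations $\tau_1,\dots,\tau_N$ of $\{1,\dots,m\}$,
\[
\sum_{k=1}^mc(x^k)\le\sum_{k=1}^mc\big(x_1^{\tau_1(k)},\dots,x_N^{\tau_N(k)}\big).
\]
\end{definition}

This condition implies optimality for continuous costs dominated by a sum of integrable functions \cite{Gri}, and it was studied for the two-marginal Coulomb cost in \cite{DeP2}. For $N\ge3$ and costs taking the value $+\infty$, it does not imply optimality in general \cite{Pet}. De Pascale and Kausamo \cite{DK} proved sufficiency in further cases by approximating with finitely supported plans, and we use the same approximation. Part (i) below is an analogue of McCann's theorem \cite{McC} for the quadratic cost without moment assumptions.

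\begin{theorem}\label{thm:cm}
Assume \textup{(A1)}, and let $c\colon X^N\to\R\cup\{+\infty\}$ be continuous and satisfy \textup{(C2)}.
\begin{enumerate}[\upshape(i)]
\item $\Gamma(\brho)$ contains a $c$-cyclically monotone plan.
\item For every such plan $\gamma$ there are upper semicontinuous functions $u_i\colon X\to[-\infty,\infty)$, bounded above, such that $\osum u\le c$ on $X^N$ and $\osum u=c$ on $\spt\gamma$.
\item Every such plan is optimal. If $V(c)>-\infty$, every optimal plan is $c$-cyclically monotone.
\end{enumerate}
\end{theorem}

For example, by Proposition \ref{prop:lip}, the logarithmic cost admits Lipschitz functions as in (ii) for all marginals satisfying (A1), however heavy their tails. The proof of the theorem rests on a compactness lemma.

\begin{lemma}\label{lem:limit}
Under the assumptions of Theorem \ref{thm:cm}, let $\gamma_n\rightharpoonup\gamma\in\Gamma(\brho)$. Suppose that each $\gamma_n$ is finitely supported, has marginals $\brho^n$ with $\spt\rho_i^n\subset\spt\rho_i$, and is optimal in $\Gamma(\brho^n)$. Then there are functions $u_i$ as in \textup{(ii)} for $\gamma$.
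\end{lemma}

\begin{proof}
Take $\alpha,\eps,\cV$ from Lemma \ref{lem:sep}. Subtracting a constant, we may assume that $c\le0$ outside $D_\alpha$. For large $n$ we have $\brho^n\in\cV$, and hence $C(\gamma_n)\le0$. Linear programming duality gives real functions $u_i^n$ on $\spt\rho_i^n$ with $\osum u^n\le c$ and with equality on $\spt\gamma_n$. We extend them by $-\infty$.

We claim that $\osum u^n$ is bounded above uniformly in $n$. The continuous functions $\chi_M=\min\{1,(c+M)^+\}$ increase to $1$ as $M\to\infty$. Fix $M>0$ so large that the marginals of $\chi_M\gamma/\int\chi_M\d\gamma$ belong to $\cV$. For large $n$, the same is true of the marginals $\bsigma^n$ of $\chi_M\gamma_n/\int\chi_M\d\gamma_n$. On the support of this last measure $\osum u^n=c\ge-M$, so
\[
\sum_i\int u_i^n\d\sigma_i^n\ge-M .
\]
Let $y\in\prod_i\spt\rho_i^n$. Lemma \ref{lem:sep} gives a plan $\pi$ with marginals $(1-\eps)\sigma_i^n+\eps\delta_{y_i}$ and $\pi(D_\alpha)=0$. Therefore
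\[
-(1-\eps)M+\eps\,\osum u^n(y)\le\int\osum u^n\d\pi\le\int c\d\pi\le0 .
\]
Thus $\osum u^n\le M/\eps$, which proves the claim. After adding constants with sum zero, we have $u_i^n\le M/(N\eps)$ for all $i$.

Pass to a subsequence along which each $(u_i^n)_n$ has a limit $u_i$ in the sense of Theorem \ref{thm:gamma}. Given $x\in X^N$, choose $x_i^n\to x_i$ with $u_i^n(x_i^n)\to u_i(x_i)$. Then $\osum u(x)\le\lim_nc(x^n)=c(x)$. If $x\in\spt\gamma$, weak convergence provides points $x^n\in\spt\gamma_n$ tending to $x$, and
\[
c(x)=\lim_n\osum u^n(x^n)\le\sum_i\limsup_nu_i^n(x_i^n)\le\osum u(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cm}]
We note first that if $\osum u\le c$, then the set $\{\osum u=c\}$ has the property required of $Z$. Indeed, $\sum_k\osum u(x^k)$ does not change when the coordinates are permuted as in the definition.

(i) Choose finitely supported $\rho_i^n\rightharpoonup\rho_i$ with $\spt\rho_i^n\subset\spt\rho_i$, and optimal plans $\gamma_n\in\Gamma(\brho^n)$. The sequence $(\gamma_n)$ is tight, so a subsequence converges to some $\gamma\in\Gamma(\brho)$. By Lemma \ref{lem:limit}, $\gamma$ is $c$-cyclically monotone.

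(ii) Let $\gamma$ be concentrated on a set $Z$ as in the definition. Empirical measures of independent samples from $\gamma$ converge weakly to $\gamma$ almost surely. Hence there are finitely supported $\gamma_n\rightharpoonup\gamma$ with rational weights and with support in $Z\cap\spt\gamma$. By Lemma \ref{lem:limit}, it suffices to show that $\gamma_n$ is optimal for its own marginals.

The plans with these marginals and finite cost form a polytope with rational vertices. If it is empty, there is nothing to prove. Otherwise the cost is minimized at a vertex $\pi$. Using a common denominator, write
\[
\gamma_n=\frac1m\sum_{k=1}^m\delta_{x^k},\qquad\pi=\frac1m\sum_{k=1}^m\delta_{y^k}.
\]
Since the marginals agree, $y_i^k=x_i^{\tau_i(k)}$ for suitable permutations $\tau_i$. Cyclical monotonicity gives $C(\gamma_n)\le C(\pi)$.

(iii) Let $\gamma$ and $u$ be as in (ii). Since the $u_i$ are bounded above, $C(\gamma)=\sum_i\int u_i\d\rho_i\in[-\infty,\infty)$. If this value is $-\infty$, then $\gamma$ is optimal. Otherwise $u\in\cF(c)$, and $\gamma$ is optimal by \eqref{eq:weak}. Conversely, if $V(c)>-\infty$, Theorem \ref{thm:main} gives a Kantorovich potential $u$, and every optimal plan is concentrated on $\{\osum u=c\}$.
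\end{proof}

\end{document}
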